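\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On the structure of minimal degenerations\\ between preprojective modules over wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
We show that every minimal disjoint degeneration between preprojective modules over a quiver decomposes into a chain of hammocks. It follows that minimal deformation shapes are bounded by $6$ and determined by their supports, which answers two questions of Olbricht. We classify the singularities of these degenerations. We also sharpen both of Olbricht's unboundedness theorems for wild quivers: the number of direct summands and the maximal codimension grow linearly with the distance, the latter with a rational slope and a bounded error.
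\end{abstract}

\section{Introduction}

The representations of a quiver $\cQ$ with a given dimension vector form an affine space, and their isomorphism classes are the orbits of the base change group. A module $M$ degenerates into $N$, or is a deformation of $N$, if $N$ lies in the orbit closure of $M$. For preprojective modules Bongartz \cite{Bo94,Bo96} has reduced the study of this order to the minimal disjoint degenerations. These have the form $M<U\oplus V$ with indecomposable $U$ and $V$, and they come from exact sequences $0\to U\to M\to V\to 0$.

Their codimension is one for Dynkin quivers and at most two for Euclidean quivers \cite{BF}. The latter bound holds even for arbitrary modules \cite{BFW}, and the singularities of codimension two over Euclidean quivers are known \cite{BB,Zw}.

For wild quivers the strongest results we know of are the two theorems of Olbricht \cite{Ol}. The first says that the number of summands of $M$ tends to infinity with the distance of $U$ and $V$. The second says that the codimension is unbounded unless $\cQ$ is a linear quiver with one arrow doubled. He works with the deformation shape
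\[
\delta(W)=\dim\Hom(U\oplus V,W)-\dim\Hom(M,W),
\]
and he leaves two questions open. Are the shapes of minimal degenerations bounded, as they are by $6$ in all his examples? Is such a shape determined by its support?

In this paper we describe the structure of all minimal disjoint degenerations between preprojective modules. Theorem~\ref{thm_shape} answers both questions affirmatively, with the optimal bound $6$ for all quivers at once. Theorem~\ref{thm_sing} shows where the large codimensions come from. It lists exactly the singularities which occur: they are the cones over Segre products of certain incidence varieties.

Theorems~\ref{thm_summands} and~\ref{thm_codim} replace the unboundedness statements of \cite{Ol} by the true orders of growth. Over a wild quiver, the number of summands in any minimal degeneration lies between two positive multiples of the distance. The largest codimension up to distance $j$ is $\kappa j+O(1)$ with rational $\kappa$, and $\kappa$ is positive apart from Olbricht's exceptions. Moreover, the minimal disjoint degenerations over each quiver are described by a finite automaton. This is a counterpart in the wild case to the periodicity found in \cite{BF}.

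The idea is to split off from a minimal shape one of codimension one, and to show that the remainder is again minimal. The shapes of codimension one are hammock functions in the sense of Brenner \cite{Br} and of Ringel and Vossieck \cite{RV}. The number $6$ then comes from Kleiner's theorem on posets \cite{Kl}. A different reduction, which cuts $M$ along a directed decomposition, is used in \cite{BF,BFW}. Our varieties of functors are close to the strata of Nakajima's graded quiver varieties, whose connection with degenerations is explained in \cite{KS}.

Section~\ref{basic} realises minimal shapes by functors and studies the variety of these functors. In section~\ref{results} we state the four theorems and deduce the last two from the first. Section~\ref{chains} contains the decomposition into hammocks and the proofs of the first two theorems.

We do not obtain a closed formula for $\kappa$. To decide for which quivers $\kappa$ is positive we use \cite{BF} and the second theorem of \cite{Ol}. It would be interesting to read off $\kappa$ directly from $\cQ$.

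\section{Notation and basic facts}\label{basic}

We work over an algebraically closed field $k$, write $D$ for the $k$-dual and use \cite{ARS} as a general reference. The quiver $\cQ$ is finite, connected and without oriented cycles, and it has $n$ vertices. We assume that it is not a Dynkin quiver. Shapes over a Dynkin quiver can be extended by zero to a larger quiver, so little is lost.

Let $\cZ$ be the stable translation quiver with vertices $(i,p)\in\mathbb{Z}\times\cQ_0$ and $\tau(i,p)=(i-1,p)$ whose part $i\ge0$ is the preprojective component. We call $i$ the \emph{level}; an arrow raises it by $0$ or $1$. We write $U\preceq V$ if there is a path from $U$ to $V$, and the least length of such a path is the \emph{distance}. The interval $[U,V]$ refers to this order. Let $\pre W$ be the middle term of the mesh ending in $W$, and put $\suc W=\pre\tau^{-1}W$.

Let $\cC$ be the additive mesh category of $\cZ$. On the levels $i\geq 0$ it is the category of preprojective modules, and a power of $\tau$ moves any finite set of vertices there. By a \emph{summand} we mean an indecomposable direct summand, and $\mu(M)$ is the number of summands of $M$ counted with multiplicity.

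Functions on the vertices are extended additively to direct sums. We set
\[
s(\gamma,W)=\gamma(\pre W)-\gamma(\tau W)-\gamma(W).
\]
The arrows $Z\to W$ correspond to the arrows $\tau W\to Z$. Hence
\begin{equation}\label{adj}
\sum_W s(\gamma,W)\,\delta(W)=\sum_W s(\delta,W)\,\gamma(\tau W)
\end{equation}
whenever $\gamma$ or $\delta$ has finite support.

\begin{defn}[\cite{Ol}]
Let $U$ and $V$ be vertices with $U\preceq T:=\tau V$. A \emph{(deformation) shape} of $U$ and $V$ is a function $\delta$ with values in $\mathbb{N}_0$ and support in $[U,T]$ such that $\delta(U)=\delta(T)=1$ and $s(\delta,W)\ge0$ for $W\ne U,V$. We put
\[
M_\delta=\bigoplus_{W\ne U,V}W^{s(\delta,W)}.
\]
The shape is \emph{minimal} if it is minimal among the shapes of $U$ and $V$ in the pointwise order.
\end{defn}

The letter $T$ always stands for $\tau V$. We have $s(\delta,U)=s(\delta,V)=-1$, so (\ref{adj}) gives $\delta(M_\delta)=\delta(\tau M_\delta)$. Every vertex $W\neq U$ of the support has $\delta(\pre W)>0$, so the support contains a path from $U$ to $T$.

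We use the following consequences of \cite{Bo96} for preprojective $U$ and $V$; see \cite[lemma 2.3 and its proof]{Ol}.
\begin{itemize}
\item The map $\delta\mapsto M_\delta$ is a bijection from the shapes to the proper deformations of $U\oplus V$. Its inverse is given by the formula in the introduction.
\item $M_\delta$ degenerates into $M_\gamma$ if and only if $\gamma\le\delta$. Thus the minimal shapes correspond to the minimal degenerations $M<U\oplus V$.
\item For minimal $\delta$ there is an exact sequence $0\to U\to M_\delta\to V\to0$, and the codimension is $\delta(M_\delta)+1$.
\end{itemize}

By a \emph{functor} we mean a covariant $k$-linear functor from $\cC$ to finite dimensional vector spaces, and $\dim F$ is the function $W\mapsto\dim F(W)$. We write $P_X=\Hom(X,-)$ and $I_X=D\Hom(-,X)$. The simple functor at $W$ has the resolution
\begin{equation}\label{simple}
0\to P_{\tau^{-1}W}\to P_{\suc W}\to P_W\to S_W\to0 .
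\end{equation}
So a functor $F$ of finite length has a minimal projective resolution
\[
0\to P_{A_2}\to P_{A_1}\to P_{A_0}\to F\to 0 .
\]
Computing Tor with the simple contravariant functor at $W$, we see that the multiplicities of $W$ in $A_2,A_1,A_0$ are the dimensions of the three homology groups of
\begin{equation}\label{mesh}
F(\tau W)\to F(\pre W)\to F(W).
\end{equation}
In particular $A_0$ describes the top of $F$ and $\tau A_2$ its socle. Also, $s(\dim F,W)$ is the multiplicity of $W$ in $A_1$ minus its multiplicity in $A_0\oplus A_2$.

A \emph{$(U,V)$-functor} is a functor $F$ of finite length with top $S_U$ and socle $S_T$. Its dimension $\delta$ is a shape of $U$ and $V$, and its resolution is
\begin{equation}\label{res}
0\to P_V\to P_{M_\delta}\to P_U\to F\to0 .
\end{equation}
For $\xi\in D\Hom(U,T)=I_T(U)$ let $F_\xi$ be the image of the associated map $P_U\to I_T$. This identifies the projective space of lines in $D\Hom(U,T)$ with the set of isomorphism classes of $(U,V)$-functors. We regard each of them both as a quotient of $P_U$ and as a subfunctor of $I_T$.

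Under $D\Hom(U,T)\cong\Ext^1(V,U)$ the map $P_U\to I_T$ becomes the connecting homomorphism of the extension $0\to U\to E_\xi\to V\to0$ with class $\xi$. Therefore
\begin{equation}\label{conn}
\dim F_\xi(W)=\dim\Hom(U\oplus V,W)-\dim\Hom(E_\xi,W).
\end{equation}

All of this is self-dual. Passing to the opposite quiver and applying $D$ preserves minimal shapes and reverses $\preceq$. It exchanges $\tau$ with $\tau^{-1}$, $U$ with $T$, and $M_\delta$ with $\tau M_\delta$.

\begin{lem}\label{tower}
Let $\delta$ be a minimal shape, $M=M_\delta$ and $Y_\delta=\{[\xi]\mid\dim F_\xi\le\delta\}$.
\begin{enumerate}
\item $Y_\delta$ is an irreducible projective variety of dimension $\delta(M)$, and $\dim F=\delta$ for all $F\in Y_\delta$.
\item Let $F\in Y_\delta$, let $Z$ be a summand of $M$ and $f\colon U\to Z$. There is an $\tilde F\in Y_\delta$ with $\tilde F(f)=0$ which agrees with $F$, as a quotient of $P_U$, at all $W\prec Z$.
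\item Let $Z$ be a summand of $M$ with $\delta(\tau Z)>0$, and let $W\in[U,T]$ with $W\not\preceq\tau Z$. Then the subspace $F(W)\subseteq I_T(W)$ is constant on some closed subset of $Y_\delta$ of positive dimension.
\end{enumerate}
\end{lem}

\begin{proof}
The set $Y_\delta$ is closed because it is defined by rank conditions. It is nonempty by (\ref{conn}), and minimality gives $\dim F=\delta$ for its members.

Enumerate $[U,T]$ as $W_0=U,\dots,W_m=T$ compatibly with $\preceq$. Let $Y_i$ be the variety of those quotients $F$ of $P_U$ which vanish outside $\{W_0,\dots,W_i\}$ and for which, for all $l\le i$, we have $\dim F(W_l)=\delta(W_l)$ and $F(\tau W_l)\to F(\pre W_l)$ is injective. Then $Y_0$ is a point.

Put $W=W_i$ with $i>0$. On the open subset of $Y_{i-1}$ where $F(\tau W)\to F(\pre W)$ is injective, the cokernel is a vector bundle of rank $\delta(W)+s(\delta,W)$. To extend $F$ to $W$ means to choose a quotient of dimension $\delta(W)$ of this cokernel. So $Y_i$ is a Grassmann bundle over an open subset of $Y_{i-1}$, with fibres of dimension $\delta(W)s(\delta,W)$. Since $Y_\delta$ maps to each $Y_i$, all $Y_i$ are nonempty and irreducible. The maps $Y_m\to Y_i$ are open, and $\dim Y_m=\delta(M)$.

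The morphism $Y_\delta\to Y_m$ is injective. Its image is the open set of quotients with socle $S_T$. Hence the image of $Y_\delta$ in each $Y_i$ is open. It is also closed, as $Y_\delta$ is projective. So all maps $Y_\delta\to Y_i$ are surjective, and (a) follows.

In (b) we may assume $\delta(Z)>0$, say $Z=W_i$. We keep the image of $F$ in $Y_{i-1}$. Since $s(\delta,Z)\geq1$, we can choose a quotient at $Z$ which kills the class of $f$. Then we lift from $Y_i$ to $Y_\delta$.

The dual of (c) concerns a summand $Z$ of $M$ with $\delta(Z)>0$ and $Z\not\preceq W$, and it asks that the quotient $F(W)$ of $P_U(W)$ be constant. Choose the enumeration such that $W=W_i$ comes before $Z$. Then $\dim Y_i<\dim Y_\delta$, and a fibre of $Y_\delta\to Y_i$ has the required property.
\end{proof}

\section{The behaviour of minimal degenerations}\label{results}

Call a set of vertices \emph{connecting} for $U$ and $V$ if some morphism $U\to\tau V$ does not factor through a direct sum of vertices outside this set.

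\begin{thm}\label{thm_shape}
Let $\delta$ be a minimal shape of $U$ and $V$.
\begin{enumerate}
\item For every vertex $W$ we have $\delta(W)\le6$ and $|\delta(W)-\delta(\tau W)|\le1$. If $W$ is a summand of $M_\delta$, then $\delta(W)\le1$. The value $6$ occurs in some minimal shape whenever $\cQ$ has a full subquiver of type $E_8$.
\item Every shape $\gamma$ of $U$ and $V$ with $\supp\gamma\subseteq\supp\delta$ satisfies $\gamma\ge\delta$. Taking supports is a bijection from the minimal shapes to the inclusion-minimal connecting sets.
\end{enumerate}
\end{thm}

For $a\ge2$ and $r\ge1$ we define, using the standard bilinear form on $k^a$,
\[
\Phi(a,r)=\{(x_1,\dots,x_r)\in(\PP^{a-1})^r\mid x_i\cdot x_{i+1}=0\ \text{for}\ 1\le i<r\}.
\]
This variety is smooth of dimension $1+r(a-2)$. We embed products of such varieties by the Segre map of all the projective spaces involved. For example, $\Phi(2,r)$ is the rational normal curve of degree $r$. The empty product is a point.

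\begin{thm}\label{thm_sing}
Let $M<U\oplus V$ be a minimal degeneration with $U$, $V$ indecomposable preprojective. There are $t\ge0$ and integers $a_j\ge2$, $r_j\ge1$ such that the orbit closure of $M$ at the point $U\oplus V$ is smoothly equivalent to the affine cone over
\[
\Phi(a_1,r_1)\times\dots\times\Phi(a_t,r_t)
\]
at its vertex, and the codimension is $1+t+\sum_j r_j(a_j-2)$. Every such product occurs for a suitable quiver.
\end{thm}

Both theorems are proved in section~\ref{chains}. Here we derive the growth rates from the bound in theorem~\ref{thm_shape}.

Let $\rho$ be the largest eigenvalue of the adjacency matrix of the underlying graph of $\cQ$. Let $\eta$ be the positive eigenvector with largest entry $1$, and let $\theta$ be its smallest entry. The quiver is wild exactly when $\rho>2$. As in \cite{Ol}, let $K(j)$ be the least value of $\mu(M)$ for a proper deformation $M$ of some $U\oplus V$ with distance at least $j$.

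\begin{thm}\label{thm_summands}
Let $\cQ$ be wild and let $M$ be a proper deformation of $U\oplus V$, where $U$ and $V$ have distance $d$. Then
\[
\mu(M)\ge\theta\bigl(2+(\rho-2)(d-1)\bigr).
\]
If the degeneration is minimal, then also
\[
\mu(M)\le\theta^{-1}\bigl(2+6n(\rho-2)d\bigr).
\]
In particular, for $j\geq1$ the number $K(j)$ lies between two fixed positive multiples of $j$.
\end{thm}

\begin{proof}
We sum over the $\tau$-orbits as in the proof of \cite[theorem 3.1]{Ol}, but with the weights $\eta$. Regard $\eta$ as a $\tau$-invariant function on $\cZ$. Then $s(\eta,W)=(\rho-2)\eta(W)$, and for the shape $\delta$ of $M$ equation (\ref{adj}) reads
\[
\eta(M)=\eta(U)+\eta(V)+(\rho-2)\sum_W\eta(W)\delta(W).
\]
We have $\theta\mu(M)\le\eta(M)\le\mu(M)$. A path from $U$ to $T$ has at least $d-1$ vertices, which gives the lower bound. The interval $[U,T]$ meets at most $d$ levels. So $\sum_W\delta(W)\le6nd$ for minimal $\delta$, which gives the upper bound.

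Finally take $V$ of level $j$ and $U$ of level $0$ with $\Hom(U,\tau V)\ne0$. Then a minimal shape of $U$ and $V$ exists, and the distance lies between $j$ and $n(j+1)$.
\end{proof}

Let $C(j)$ be the largest codimension of a minimal degeneration $M<U\oplus V$ with $U$, $V$ indecomposable preprojective of distance at most $j$.

\begin{thm}\label{thm_codim}\
\begin{enumerate}
\item Fix $p,q\in\cQ_0$. The minimal shapes of $(0,p)$ and $(r,q)$ for all $r\geq1$, read level by level, are the words accepted by a finite automaton. The series
\[
\sum_{r\geq 1}\ \sum_\delta x^r\,y^{\delta(M_\delta)+1}\,z^{\mu(M_\delta)},
\]
which counts them by level, codimension and number of summands, is a rational function.
\item There is a rational number $\kappa\ge0$ with $C(j)=\kappa j+O(1)$. It is positive if and only if $\cQ$ is wild and its underlying graph is not a linear graph with exactly one edge doubled.
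\end{enumerate}
\end{thm}

\begin{proof}
(a) Put $U=(0,p)$ and $V=(r,q)$. A function with values in $\{0,\dots,6\}$ and support in the levels $0,\dots,r-1$ is a word of length $r$ over the alphabet $\{0,\dots,6\}^{\cQ_0}$. We append an end marker, which stands for the level $r$.

For such a function the condition $\supp\delta\subseteq[U,T]$ follows from the inequalities. Indeed, a minimal vertex $W$ of the support has $s(\delta,W)<0$, and a maximal one has $s(\delta,\tau^{-1}W)<0$. The remaining conditions for a shape concern only the first letter and pairs of consecutive letters. So the shapes bounded by $6$ form a regular language.

The pairs $(\gamma,\delta)$ of such shapes with $\gamma<\delta$ form a regular language over the product alphabet. Its projection to the second component consists of the non-minimal shapes bounded by $6$. Regular languages are closed under projections and differences. By theorem~\ref{thm_shape}~(a), the language of all minimal shapes is therefore regular.

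Choose a deterministic automaton for it whose states remember the last letter read. The contributions of level $i$ to $\mu(M_\delta)$ and to $\delta(M_\delta)$ depend only on the letters $i-1$ and $i$. So both numbers are sums of nonnegative integer weights attached to the transitions. The transfer matrix method \cite[section 4.7]{St} shows that the series is rational.

(b) Delete all states which lie on no accepting path, and use the weights for $\delta(M_\delta)$. Let $\kappa'$ be the largest mean weight of a simple cycle in any of the automata for the pairs $(p,q)$. Every path decomposes into simple cycles and a remainder of bounded length. Conversely, an accepting path may run through an optimal cycle any number of times. Hence the largest codimension with level difference at most $r$ is $\kappa'r+O(1)$.

Next consider the finite orbit quiver $\cZ/\tau$. Each of its cycles raises the level by a positive amount. Let $\lambda$ be the least ratio of length to level increase among the simple cycles. The same argument shows that the distance of $(0,p)$ and $(r,q)$ is $\lambda r+O(1)$; to reach the level $r$ exactly, we add a bounded number of paths of length two from a vertex $W$ to $\tau^{-1}W$. Thus $C(j)=\kappa j+O(1)$ with $\kappa=\kappa'/\lambda$.

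In particular $\kappa=0$ if and only if the codimension is bounded. It is bounded for Euclidean quivers by \cite{BF}. For wild quivers it is bounded exactly for the linear graphs with one doubled edge, by \cite[theorem 3.2]{Ol}.
\end{proof}

For the quiver with two vertices and $m\geq 3$ arrows, the only minimal shape of $U$ and $V$ is the characteristic function of $[U,T]$. Here $\kappa=m-2$, and the lower bound in theorem~\ref{thm_summands} is an equality.

\section{Chains of hammocks}\label{chains}

Throughout this section $\delta$ is a minimal shape of $U$ and $V$. We write $M=M_\delta$, $Y=Y_\delta$ and $\cS=\supp\delta$, and $\cB$ denotes the set of summands of $M$ outside $\cS$. We call $\delta$ a \emph{hammock} if $\delta(M)=0$, that is, if it has codimension one.

The plan is as follows. Lemma~\ref{top} finds a hammock $h$ at the beginning of $\delta$. Lemma~\ref{drop} shows that $\delta$ agrees with $h$ wherever it decreases along a $\tau$-orbit in this initial region. Lemma~\ref{split} shows that $\delta-h$ is again minimal. The theorems then follow by induction on $|\delta|=\sum_W\delta(W)$. These inductions run over all quivers at once, so that dual statements are available.

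We first note a criterion: \emph{if a $(U,V)$-functor $F$ vanishes on $M_{\dim F}$, then $\dim F$ is a hammock.} Indeed, a minimal shape below $\dim F$ is the dimension of a $(U,V)$-functor $G$, by lemma~\ref{tower}. This $G$ vanishes on $M_{\dim F}$, so it is a quotient of $F$ by (\ref{res}). As $G(T)\neq0$, the kernel misses the socle of $F$ and is zero.

Let $H$ be the quotient of $P_U$ by all morphisms which factor through $\add M$, and put $h=\dim H$. This is the largest quotient of $P_U$ vanishing on $M$. By (\ref{res}) it is a quotient of every $F\in Y$, and $h=\delta$ if and only if $\delta$ is a hammock. Dually, let $H^*$ be the largest subfunctor of $I_T$ vanishing on $\tau M$, and put $h^*=\dim H^*$. It is contained in every $F\in Y$.

\begin{lem}\label{top}\
\begin{enumerate}
\item If $h(W)>0$ and $Z$ is a summand of $M$ with $\delta(\tau Z)>0$, then $W\preceq\tau Z$.
\item $H$ is a $(U,V_0)$-functor for some vertex $V_0$, and $h$ is a hammock. With $T_0=\tau V_0$ and $M_0=M_h$ we have
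\[
M_0\in\add M,\qquad \delta(\tau M_0)=0,\qquad\delta(T_0)=1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $W\not\preceq\tau Z$. By lemma~\ref{tower}~(c) there is a closed subset $Y'\subseteq Y$ of positive dimension on which the maps $\xi_W\colon P_U(W)\to I_T(W)$ have a fixed image $E$. Choose a nonzero linear form $\psi$ on $P_U(W)$ which factors through $H(W)$. For $[\xi]\in Y'$ there is a unique $\varphi_\xi\in DE$ with $\psi=\varphi_\xi\circ\xi_W$. It is nonzero, depends regularly on $\xi$ and satisfies $\varphi_{c\xi}=c^{-1}\varphi_\xi$. So $[\xi]\mapsto\xi\otimes\varphi_\xi$ is an injective morphism from $Y'$ to an affine space. This is impossible, since $Y'$ is projective of positive dimension.

(b) Let $0\to P_A\to P_{M_0}\to P_U\to H\to0$ be the minimal resolution. The definition of $H$ gives $M_0\in\add M$. Let $Z$ be a summand of $M_0$. By (\ref{mesh}) there is an arrow $W\to Z$ with $h(W)>0$. Since $\tau Z\prec W$, part (a) forces $\delta(\tau Z)=0$. Now (\ref{adj}) yields
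\[
-1=h(M)-h(U)-h(V)=\delta(\tau M_0)-\delta(\tau U)-\delta(\tau A)=-\delta(\tau A).
\]
The summands of $\tau A$ describe the socle of $H$, so they lie in $\cS$. Hence $A$ is a single vertex $V_0$, and $\delta(\tau V_0)=1$. As $h(M_0)=0$, the criterion above shows that $h$ is a hammock.
\end{proof}

\begin{lem}\label{drop}
Let $W\ne T$ be a vertex with $\delta(W)>\delta(\tau^{-1}W)$. Suppose that $M$ has no summand $Z$ with $\delta(\tau Z)>0$ and $\tau Z\preceq W$. Then
\[
\delta(W)=\delta(\tau^{-1}W)+1=h(W).
\]
\end{lem}

\begin{proof}
The pairs $(F,[\varphi])$ with $F\in Y$ and $0\ne\varphi\in DF(W)$ form an irreducible variety of dimension $\delta(M)+\delta(W)-1$. Let $G$ be the image of the map $F\to I_W$ given by $\varphi$. It is a $(U,\tau^{-1}W)$-functor. On a dense open set of pairs its dimension is a fixed shape $\gamma$. We restrict to this set and put $N=M_\gamma$.

The two quotients $F$ and $G$ of $P_U$ determine $[\varphi]$. We bound the dimension of the set of pairs $(F,G)$ by choosing them vertex by vertex, as in lemma~\ref{tower}. Let $Z\ne U$ have multiplicity $m_Z$ in $M$ and $n_Z$ in $N$, and let $F$ and $G$ be given at the earlier vertices. The cokernels $C_F$ and $C_G$ of the first map in (\ref{mesh}) at $Z$ have dimensions $\delta(Z)+m_Z$ and $\gamma(Z)+n_Z$. The quotient $G(Z)$ of $C_G$ lies in a Grassmannian of dimension $\gamma(Z)n_Z$. Then $F(Z)$ is the quotient of $C_F$ by an $m_Z$-dimensional subspace of the kernel of the surjection $C_F\to G(Z)$. This subspace lies in a Grassmannian of dimension $(\delta(Z)-\gamma(Z))m_Z$. Summing over $Z$ we get
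\begin{equation}\label{count}
\delta(M)+\delta(W)-1\le\gamma(N)+\delta(M)-\gamma(M).
\end{equation}

The support of $\gamma$ lies in $\cS\cap[U,W]$. So our assumptions give $\gamma(\tau M)=0$ and $\gamma(T)=0$, and (\ref{adj}) becomes $\delta(N)=1+\delta(\tau^{-1}W)$. The kernel of $F\to G$ is nonzero at $T$ and is a quotient of $P_N$. Therefore $\gamma(N)\le\delta(N)-1$. Inserting this in (\ref{count}) we obtain
\[
\delta(W)-1\le\delta(\tau^{-1}W)-\gamma(M).
\]
It follows that $\delta(W)=\delta(\tau^{-1}W)+1$ and $\gamma(M)=0$. The latter means that $G$ is a quotient of $H$. So for a suitable $F$, a dense set of linear forms on $F(W)$ factors through $H(W)$. Hence $F(W)=H(W)$.
\end{proof}

The second assumption of the next lemma is an induction hypothesis. It holds automatically once theorem~\ref{thm_shape}~(a) is proved.

\begin{lem}\label{split}
Suppose that $\delta$ is not a hammock. Suppose also that every minimal shape $\gamma$ with $|\gamma|<|\delta|$ satisfies $\gamma(W)\le\gamma(\tau W)+1$ for all $W$.
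\begin{enumerate}
\item Exactly one vertex $X\in\cS$ is a summand of $M_0$. Its multiplicity in $M_0$ is $a=s(\delta,X)+1\ge2$. The function $\delta'=\delta-h$ is a minimal shape of $X$ and $V$, and $\delta'(V_0)=\delta(V_0)\le1$.
\item The members of $Y$ are exactly the middle terms of the nonsplit sequences $0\to F'\to F\to H\to0$ with $F'\in Y_{\delta'}$. For each such $F'$ the resolution of $H$ gives an exact sequence
\[
0\to\Ext^1(H,F')\to F'(X)^a\to F'(V_0)\to0 .
\]
\item The multiplicity of $V_0$ in $M'=M_{\delta'}$ is $a-\delta(V_0)$. Every other summand $Z$ of $M'$ is a summand of $M$ and has $h(\tau Z)=0$. The summands of $M'$ outside $\supp\delta'$ belong to $\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) and (b). For $F\in Y$ the kernel of $F\to H$ is nonzero, so it contains the socle. Hence $h(T)=0$ and $V_0\ne V$. Let $X$ be a minimal vertex in the support of $\delta-h$. The kernel is a quotient of $P_{M_0}$, so $X$ is a summand of $M_0$ and of $M$. Thus $h(X)=0$, and $\delta(\tau X)=0$ by lemma~\ref{top}. The multiplicity of $X$ in $M_0$ is
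\[
a=h(\pre X)=\delta(\pre X)=s(\delta,X)+\delta(X)\ge2 .
\]
A nonzero element of $F(X)$ generates an $(X,V)$-functor inside the kernel. So there is a minimal shape $\delta'$ of $X$ and $V$ with $\delta'\le\delta-h$. Since $\delta(T_0)=h(T_0)=1$, we have $\delta'(T_0)=0$. Our assumption gives $\delta'(V_0)\le1$.

Take any $F'\in Y_{\delta'}$. As $F'(U)=0$, we have
\[
\Ext^1(H,F')=\ker\bigl(F'(M_0)\to F'(V_0)\bigr),
\]
and this space has dimension at least $a-1>0$. Let $0\to F'\to E\to H\to0$ be any nonsplit sequence. The subfunctor generated by $E(U)$ maps onto $H$. It meets $F'$, because the sequence does not split, so it is nonzero at $T$. Hence it has a $(U,V)$-functor as a quotient. The dimension of this quotient is a shape bounded by $h+\delta'\le\delta$. By minimality $\delta=h+\delta'$ and $E\in Y$. In particular $\delta(X)=1$. Moreover $\delta(V_0)=\delta'(V_0)$, since $h(V_0)=0$.

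Conversely, for $F\in Y$ the kernel of $F\to H$ has dimension $\delta'$ and contains an $(X,V)$-functor. By minimality of $\delta'$ it belongs to $Y_{\delta'}$. The sequence does not split, since $F$ has simple top.

Now suppose that a summand $Z\ne X$ of $M_0$ lies in $\cS$. Then $\delta'(Z)=\delta(Z)>0$, so $X\prec Z$. Choose $F'\in Y_{\delta'}$ and $f\colon X\to Z$ with $F'(f)\ne0$. Let $g\colon Z\to V_0$ be the restriction of $M_0\to V_0$ to one copy of $Z$. We may assume $F'(gf)=0$. This is clear if $g=0$. Otherwise $Z\prec V_0$, and lemma~\ref{tower}~(b) applies to $\delta'$ because $s(\delta',V_0)=s(\delta,V_0)+1>0$.

A nonzero element in the image of $F'(f)$, placed in the chosen copy of $Z$, is then a nonzero class in $\Ext^1(H,F')$. Its middle term belongs to $Y$, so it is generated at $U$. Therefore the map $P_{M_0}\to F'$ which represents the class is surjective. This means that $F'$ is generated at $Z$, contradicting $F'(X)\ne0$. So $X$ is unique, and $F'(M_0)=F'(X)^a$.

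The cokernel of $F'(M_0)\to F'(V_0)$ is $\Ext^2(H,F')$. By (\ref{simple}) we have $\Ext^2(S_W,F')=0$ unless $W=\tau X$. Since $h(\tau X)=0$, the cokernel vanishes.

(c) Let $Z\ne V_0$ be a summand of $M'$. Then $Z\neq U$ and $s(h,Z)\ge0$, so $Z$ is a summand of $M$. If $h(\tau Z)>0$, then $\tau Z\preceq T_0$, and also $T_0\preceq\tau Z$ by lemma~\ref{top}~(a). This contradicts $Z\ne V_0$. Hence (\ref{adj}), applied to $h$ and $\delta'$, gives
\[
a-\delta'(V_0)=h(\tau M')-h(\tau X)-h(T)=s(\delta',V_0).
\]
Finally let $Z$ be a summand of $M'$ with $\delta'(Z)=0$. If $Z=V_0$, then $s(\delta,V_0)=a-1>0$. So in all cases $Z$ is a summand of $M$. Hence $h(Z)=0$ and $Z\in\cB$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_shape}~(a)]
We prove the following by induction on $|\delta|$:
\begin{quote}
$(*)$ If $\delta(W)>\delta(\tau^{-1}W)$, then $\delta(W)=\delta(\tau^{-1}W)+1$, and $\delta(W)$ is a value of some hammock.
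\end{quote}
The dual of $(*)$ for smaller shapes provides the assumption of lemma~\ref{split}. There are three cases.
\begin{itemize}
\item If $h(W)=0$, then $\delta$ is not a hammock, and $\delta'(W)=\delta(W)>\delta(\tau^{-1}W)\ge\delta'(\tau^{-1}W)$. We apply $(*)$ to $\delta'$.
\item If $W=T_0$, then $\delta(W)=h(W)=1$.
\item Otherwise $W\prec T_0\preceq T$. Lemma~\ref{top}~(a), applied to $T_0$, shows that $W$ satisfies the assumptions of lemma~\ref{drop}.
\end{itemize}
This proves $(*)$. Together with its dual it gives $|\delta(W)-\delta(\tau W)|\le1$.

If a summand $Z$ of $M$ lies in $\cS$, then $\delta(Z)=\delta'(Z)$, and $Z$ is a summand of $M_0$ or of $M'$. In the first case $Z=X$. So $\delta(Z)=1$ follows by induction.

If $\delta$ does not vanish on a $\tau$-orbit, its maximum there is attained at some $W$ with $\delta(W)>\delta(\tau^{-1}W)$. By $(*)$ it remains to prove the bound $6$ when $\delta$ is a hammock. In this case regard $\cS$ as a full translation subquiver of $\cZ$. It is finite and has no oriented cycles. From $\delta(M)=\delta(\tau M)=0$ and the inequality just proved we get:
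\begin{itemize}
\item $U$ is the only source of $\cS$, and $\delta(W)+\delta(\tau W)=\delta(\pre W)$ for all $W\in\cS\setminus\{U\}$;
\item $\delta(W)=1$ at the projective vertices, which are those with $\tau W\notin\cS$;
\item $\delta(W)\ge\delta(\suc W)$ at the injective vertices, which are those with $\tau^{-1}W\notin\cS$.
\end{itemize}
There are no multiple arrows in $\cS$, since a first one would end in a projective vertex with value at least $2$.

These are the defining properties of a hammock and its hammock function in the sense of Ringel and Vossieck. By the main theorem of \cite{RV}, $\cS$ is the Auslander-Reiten quiver of the category of subspace representations of a representation-finite poset, and $\delta$ is the dimension of the total space. By Kleiner's theorem \cite{Kl} (see also \cite[chapter 2]{Ri}), the total space of an indecomposable representation of such a poset has dimension at most $6$.

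For the last assertion let $\Delta\subseteq\cQ$ be a full subquiver of type $E_8$, and let $U$ lie in the orbit of its branch vertex. Take the functor $\Hom(U,-)$ on the mesh category of $\mathbb{Z}\Delta$, that is, on $D^b(k\Delta)$, and extend it by zero. The result $F$ has simple top and, by Serre duality, simple socle. The complex (\ref{mesh}) is exact in the middle for $W\in\mathbb{Z}\Delta$. So $F$ vanishes on $M_{\dim F}$, and $\dim F$ is a hammock. Among its values is the coefficient $6$ of the highest root of $E_8$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_shape}~(b)]
We prove two statements by induction on $|\delta|$:
\begin{itemize}
\item[(i)] Every quotient $G$ of $P_U$ which vanishes on $\cB$ has support in $\cS$.
\item[(ii)] Every $(U,V)$-functor $G$ with support in $\cS$ satisfies $\dim G\ge\delta$.
\end{itemize}
In both cases $G$ vanishes on $\cB$. If $\delta$ is a hammock, then $G$ is a quotient of $H$. This gives (i), and in (ii) we get $G=H$ because $G(T)\ne0$.

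Otherwise let $G'\subseteq G$ be generated by $G(X)$. By lemma~\ref{split}~(a) the functor $G/G'$ vanishes on $M_0$, so it is a quotient of $H$. The functor $G'$ is a sum of quotients of $P_X$ which vanish on $\cB$. By lemma~\ref{split}~(c) and (i) for $\delta'$, its support lies in $\supp\delta'$. This proves (i).

In the situation of (ii) we have $G'\ne0$, since $h(T)=0$. So $G'$ contains an $(X,V)$-functor, and by induction $\dim G\geq\dim G'\ge\delta-h$. The dual argument gives $\dim G\ge\delta-h^*$.

We claim that $h^*(T_0)=0$. Otherwise $\delta(T_0)=1$ implies that $F_\xi(T_0)=H^*(T_0)$ is the same line in $D\Hom(T_0,T)$ for all $[\xi]\in Y$. Choose $g\colon T_0\to T$ on which this line does not vanish, and choose $f\colon U\to T_0$ with $H(f)\neq0$. Then $\xi(gf)\ne0$ for all $[\xi]\in Y$. So $Y$ misses a hyperplane, although it is projective of positive dimension. This proves the claim.

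It follows that $G(T_0)\ne0$. On the other hand $G'(T_0)=0$, since $\delta'(T_0)=0$. So the quotient $G/G'$ of $H$ is nonzero at $T_0$ and equals $H$. Hence $\dim G\ge h+\delta'=\delta$, which proves (ii).

Below any shape $\gamma$ lies a minimal one, and this is the dimension of a $(U,V)$-functor. So (ii) gives the first assertion. A set of vertices is connecting if and only if some $\xi\ne0$ vanishes on all morphisms factoring through its complement, that is, if and only if it contains the support of some $F_\xi$. Thus the connecting sets are exactly the sets containing the support of a minimal shape. By the first assertion, different minimal shapes have incomparable supports. This gives the bijection.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_sing}]
We begin with the usual transversal slice (compare \cite{Bo94}). We have $\Ext^1(U\oplus V,U\oplus V)=\Ext^1(V,U)$. After choosing a complement to the coboundaries in the space of cocycles, the modules $E_\xi$ therefore form an affine subspace of the representation space which is transversal to the orbit of $U\oplus V$. The action map from the product of the group with this subspace is smooth at $(1,U\oplus V)$. So the orbit closure of $M$ is smoothly equivalent there to its intersection with the subspace. By (\ref{conn}) this intersection is the affine cone over $Y$. The codimension is $\dim Y+1$. It remains to identify $Y$ together with its embedding.

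Repeated use of lemma~\ref{split} gives a chain of hammocks
\[
\delta=h_0+h_1+\dots+h_\ell .
\]
Here $h_i$ is a hammock of vertices $U_i$ and $V_i$, and $\delta_i=h_i+\dots+h_\ell$ is a minimal shape of $U_i$ and $V$. Put $M_i=M_{h_i}$. For $1\le i\le\ell$ let $c_i\ge2$ be the multiplicity of $U_i$ in $M_{i-1}$. By lemma~\ref{split}, all other summands of $M_{i-1}$ lie in $\cB$, and so do all summands of $M_\ell$. Call $i\in\{1,\dots,\ell\}$ \emph{linked} if $\delta_{i}(V_{i-1})\ne0$.

We claim that a linked $i$ satisfies $i<\ell$, $V_{i-1}=U_{i+1}$ and $c_{i+1}=c_i$. It suffices to treat $i=1$. By lemma~\ref{split}~(c) we have $s(\delta_1,V_0)=c_1-1>0$. So $\delta_1$ is not a hammock, and $h_1(V_0)=0$. Now (\ref{adj}) gives
\[
c_1=\sum_Ws(h_0,W)h_1(W)=\sum_Ws(h_1,W)h_0(\tau W)\le h_0(\tau M_1).
\]
So $M_1$ has a summand $Z$ with $h_0(\tau Z)>0$. As $M_1\in\add M_{\delta_1}$, lemma~\ref{split}~(c) shows that $Z=V_0$. Lemma~\ref{split}~(a), applied to $\delta_1$, now yields $V_0=U_2$ and $c_2=s(\delta_1,V_0)+1=c_1$. This proves the claim.

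We now calculate modulo the morphisms which factor through $\add\cB$. They act as zero on all $F\in Y$. Let $e_{i,1},\dots,e_{i,c_i}\colon U_{i-1}\to U_i$ be the components of the map $U_{i-1}\to M_{i-1}$ in the resolution (\ref{res}) for $h_{i-1}$. Then
\begin{equation}\label{span}
\Hom(U_{i-1},W)\equiv\sum_l\Hom(U_i,W)\,e_{i,l}\qquad\text{if }h_{i-1}(W)=0 .
\end{equation}
Moreover $\Hom(U_\ell,T)$ is spanned modulo $\cB$ by one element $e$. So the compositions $e\,e_{\ell,l_\ell}\cdots e_{1,l_1}$ span $\Hom(U,T)$ modulo $\cB$. Evaluation at these compositions embeds the linear span of the cone over $Y$ into $k^{c_1}\otimes\dots\otimes k^{c_\ell}$.

By lemma~\ref{split}~(b), each $F\in Y$ has a chain of subfunctors $F_i\in Y_{\delta_i}$. Choose generators $u_i$ of the lines $F_i(U_i)$. We have $F(e_{i,l})u_{i-1}=x_{i,l}u_i$ for some nonzero vector $x_i\in k^{c_i}$. So the embedding sends $F$ to $[x_1\otimes\dots\otimes x_\ell]$.

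We show by induction on $\ell$ that the tuples which occur are exactly those satisfying $x_i\cdot b_ix_{i+1}=0$ for all linked $i$, where the $b_i$ are fixed invertible matrices. The tuple $(x_2,\dots,x_\ell)$ describes $F_1$, and $x_1$ is the class of $F$ in $\Ext^1(H,F_1)\subseteq F_1(U_1)^{c_1}$. By lemma~\ref{split}~(b), all $F_1\in Y_{\delta_1}$ and all nonzero classes occur.

If $1$ is not linked, then $F_1(V_0)=0$ and $x_1$ is arbitrary. If $1$ is linked, then $V_0=U_2$. By (\ref{span}), the components $U_1\to U_2$ of the map $M_0\to V_0$ are congruent to linear combinations of the $e_{2,l}$. Their coefficients form a square matrix $b_1$. The map $F_1(U_1)^{c_1}\to F_1(V_0)$ is then $x_1\mapsto x_1\cdot b_1x_2$. It is surjective by lemma~\ref{split}~(b), and every nonzero $x_2$ occurs by induction. So $b_1$ is invertible, and the induction is complete.

Changing the coordinates in the factors one after another, we make all $b_i$ identity matrices. Cut the sequence $1,\dots,\ell$ after each index which is not linked. On a piece of length $r$ the $c_i$ have a constant value $a$, and this piece contributes the factor $\Phi(a,r)$. So $Y$ is a Segre product of the required form.

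Conversely, let $(a_1,r_1),\dots,(a_t,r_t)$ be given. For $t=0$ any Auslander-Reiten sequence of preprojective modules will do, so let $t\ge1$. We build a graph and a walk in it, starting from a single vertex. In step $j$ we join a new vertex to the current one by $a_j$ edges, and we cross this multiple edge $r_j$ times, alternating in direction. Orient the graph so that every vertex is a source or a sink. Then $\cZ$ has a grading in which all arrows have degree one.

Lift the walk to a path $U=U_0\to\dots\to U_\ell=T$ in $\cZ$, and let $\delta$ be the characteristic function of its vertices. All steps of the path are multiple arrows, so $\delta$ is a shape. It is minimal, because the support of any shape of $U$ and $V$ meets every degree between $U$ and $T$. A member of $Y_\delta$ is given by one nonzero vector, up to scalars, for each step. The mesh relations impose one nondegenerate bilinear equation on two consecutive steps if they cross the same multiple edge, and there are no other conditions. Hence $Y_\delta=\Phi(a_1,r_1)\times\dots\times\Phi(a_t,r_t)$, embedded by the Segre map.
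\end{proof}

\end{document}
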